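\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bG}{\bar G}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\title{Learning unknown loads with general service times\\ and a logarithmic tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tasks are dispatched to $n$ infinite-server pools by a threshold rule, and a learning scheme lowers the threshold whenever $k_n$ pools are below it. Goldsztajn, Borst and van Leeuwaarden proved that the threshold settles at the correct value if service times are exponential and $n^{1/2+\varepsilon}\le k_n=o(n)$. For every service time distribution with finite mean, we prove that an initially empty system learns all constant loads between consecutive threshold values if and only if $k_n/\log n\to\infty$. Only $O(\log n)$ pools are then below the threshold. For all distributions with a density, and all bounded non-deterministic distributions, we also treat general initial states and time-varying loads that do not drain too fast. A counterexample shows that the latter restriction cannot be dropped. For Coxian service times we locate the transition at $k_n=\kappa\log n$, where $\kappa$ is explicit and insensitive to the service time distribution.

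\medskip
\noindent\textit{Key words:} many-server asymptotics, general service times, time-varying arrival rates.
\end{abstract}

\section{Introduction}

Suppose that a dispatcher must assign each task of a Poisson stream to one of $n$ identical server pools. The duration of a task is not affected by the other tasks in its pool, but the quality it perceives deteriorates as the pool gets crowded, as in video streaming. The dispatcher thus wants all pools to hold about the same number of tasks.

A threshold rule achieves this with little state information, provided that the threshold matches the offered load per pool. Since the load is typically unknown, the threshold has to be learned. The scheme proposed in \cite{self} and refined in \cite{GBL} moves it in steps of $\Delta$ units. It goes up when all pools, except at most one, exceed it by $\Delta$, and it goes down when at least $k_n$ pools are below it. We call $k_n$ the \emph{tolerance} of the scheme.

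The main theorem of Goldsztajn, Borst and van Leeuwaarden \cite[Theorem 2]{GBL} concerns exponential service times and a time-varying load that stays between two consecutive multiples of $\Delta$. If $n^{1/2+\varepsilon}\le k_n=o(n)$ for some $\varepsilon>0$, then the threshold settles at the lower multiple, and at most $n^{1/2+o(1)}$ pools are below it. Whether the threshold settles for Coxian service times is left open in \cite[Section 4.3]{GBL}, even for a constant load. Here we ask which tolerances, service times and loads allow the threshold to settle.

\subsection{Main contributions}

Our first result needs no assumption on the service time distribution beyond a finite mean. An initially empty system learns every constant load that is not a multiple of $\Delta$ if and only if $k_n/\log n\to\infty$. In that case only $O(\log n)$ tasks are missing to bring all pools up to the threshold.

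Our second result allows for time-varying loads and general initial states. It covers a class of distributions that contains all those with a density and all bounded non-deterministic ones. It requires that the mean number of tasks does not decrease too fast. This restriction cannot be dropped: we show that \cite[Theorem 2]{GBL} is false for a certain Coxian distribution, however long one waits.

If the hazard rate is bounded below, then we make the restriction explicit. For exponential service times it reduces to the hypothesis of \cite{GBL}, and we improve the condition on $k_n$, the settling time and both occupancy bounds obtained there. For Coxian service times and a given constant load, we determine the exact constant in front of $\log n$.

\subsection{Related work}

We refer to \cite{survey} for a survey of load balancing. The threshold rule was analyzed in \cite{self} for exponential service times and a constant load, with a tolerance proportional to $n$, and heterogeneous pools were considered in \cite{utility}. The closest work is \cite{GBL}. Besides the theorem described above, it treats Coxian service times and a constant load for a \emph{basic} scheme, which computes the threshold from the total number of tasks. That proof relies on a positive lower bound for the hazard rate. From \cite{GBL} we borrow the idea of using sample path properties instead of a detailed fluid limit. In particular, Lemmas \ref{lem:regular} and \ref{lem:excursion} below adapt Remark 2, Proposition 10 and Lemma 13 of that paper.

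Non-exponential service times are a known obstacle in single-server models as well. Foss and Stolyar \cite{FS} handle Join the Idle Queue with general service times and load below $1/2$, and Liu, Gong and Ying \cite{LGY} obtain insensitivity results for Coxian service times. Simulations in \cite{HSV} suggest that a threshold policy for resource sharing servers is insensitive in the limit. Our computation of the exact constant uses two known ideas. One is the comparison of the number of idle servers with a fast birth-death process, as in \cite{GW}. The other is the use of relative entropy with respect to a state-dependent product form as a Lyapunov function \cite{AFRT,Tibi}.

\subsection{Outline of the paper}

Sections \ref{sec:model} and \ref{sec:notation} contain the model and the notation, and Section \ref{sec:results} states the results. Section \ref{sec:paths} collects sample path properties. General service times are analyzed in Section \ref{sec:general}, the negative results are proved in Section \ref{sec:necessity}, and exponential and Coxian service times are treated in Section \ref{sec:coxian}. Two standard estimates are proved in the appendix.

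\section{Model description}
\label{sec:model}

There are $n$ pools with infinitely many servers each. Tasks arrive as a Poisson process of intensity $n\lambda(t)$, where $\lambda$ is bounded and measurable on $[0,\infty)$. Service times are independent with a law $G$ on $(0,\infty)$ of finite mean $1/\mu$. The offered load is $\rho:=\lambda/\mu$.

\subsection{Dispatching rule}

Fix an integer $\Delta\ge1$. The threshold $\ell_n$ is a non-negative multiple of $\Delta$, and $h_n:=\ell_n+\Delta$. A new task is sent to a pool chosen uniformly among those with fewer than $\ell_n$ tasks. If there are none, then the choice is uniform among the pools with fewer than $h_n$ tasks. If there are none of these either, then it is uniform among all pools.

\subsection{Learning scheme}

We use the refined scheme of \cite{GBL}, whose parameter $\alpha_n\in(0,1)$ is related to the tolerance by $k_n=n(1-\alpha_n)$. After each task is dispatched, the threshold is updated according to the state that the task saw upon arrival.
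\begin{itemize}
\item If at least $k_n$ pools had fewer than $\ell_n$ tasks, then $\ell_n$ decreases by $\Delta$.
\item If no pool had fewer than $\ell_n$ tasks and at most one had fewer than $h_n$, then $\ell_n$ increases by $\Delta$.
\end{itemize}

\section{Notation and assumptions}
\label{sec:notation}

We assume that $\ell_n(0)\le B$ and that each pool initially holds at most $B$ tasks, for a fixed integer $B$. The remaining service times of these tasks are independent of each other and of everything else. Their laws belong to a fixed finite family, and have bounded densities that vanish at infinity. This includes the setting of \cite{GBL}, where the initial tasks are in arbitrary phases of a Coxian law; random initial states are handled by conditioning. The system \emph{starts from scratch} if it is initially empty and $\ell_n(0)=0$.

Given an integer $m\ge0$, we write $\ell:=m\Delta$ and $h:=\ell+\Delta$. Let $X_i$ be the number of tasks in pool $i$. Omitting the index $n$, we define
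\[
N:=\sum_iX_i,\qquad W:=\sum_i(\ell-X_i)^+,\qquad Y:=\sum_i(X_i-\ell)^+,\qquad V:=\sum_i(X_i-h)^+ .
\]
The \emph{deficit} $W$ bounds the number of pools with fewer than $\ell$ tasks, and the \emph{tail mass} $V$ bounds the number of pools with more than $h$ tasks. Note that $W=n\ell-N+Y$.

Let $\bG(y):=G((y,\infty))$. If $\bG(y)>0$, then $G_y$ denotes the law of the remaining service time at age $y$. The pools together form an infinite-server queue, so the mean occupancy is
\[
u(t):=\frac{\E N(t)}{n}=u^0(t)+\int_0^t\lambda(r)\bG(t-r)\,dr,
\]
where $u^0$ accounts for the initial tasks. This function is Lipschitz, and almost everywhere
\[
\dot u(t)=\lambda(t)-\int_{(0,t]}\lambda(t-y)\,G(dy)+\dot u^0(t).
\]
It may depend on $n$ through $u^0$, and conditions on $u$ are meant for all large $n$. By our assumptions, there is a bounded non-increasing function $\psi$, vanishing at infinity, such that $u^0\le\psi$ and $|\dot u^0|\le\psi$ for all $n$. We take $\psi=0$ for a system that starts from scratch. Fix $\Lambda\ge\sup\lambda+\psi(0)$, so that the mean arrival and departure rates are at most $n\Lambda$.

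An event holds \emph{with high probability} (w.h.p.) if its probability is $1-O(n^{-2})$. By the Borel--Cantelli lemma, it then holds for all large $n$ almost surely, under any coupling of the systems. The constants $c$ and $C$ are positive, do not depend on $n$ and may change from line to line.

\section{Main results}
\label{sec:results}

The property that we want to establish is
\begin{equation}\label{eq:S}
\ell_n(t)=\ell\qquad\text{and}\qquad W(t)\le C\log n .
\end{equation}

\subsection{Constant loads}

\begin{theorem}\label{thm:constant}
Let $G$ be any law with finite mean, and suppose that the system starts from scratch. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $k_n/\log n\to\infty$.
\item[(ii)] For every $m$ and every constant load $\rho\in(\ell,h)$, there exists $\sigma$ such that, for all $b>\sigma$,
\[
\lim_{n\to\infty}\prob\left(\ell_n\equiv\ell\text{ on }[\sigma,b]\right)=1 .
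\]
\end{enumerate}
If they hold, then $\sigma$ can be chosen so that for each $b$ there exists $C$ such that, w.h.p., \eqref{eq:S} holds and $V(t)=0$ for all $t\in[\sigma,b]$.
\end{theorem}

\subsection{Time-varying loads}

\begin{definition}\label{def:admissible}
The service times are \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] The absolutely continuous part of $G$ is not zero.
\item[(b)] There exist $x$ in the support of $G$ and $\beta\in(0,x)$ such that $G_y([x-\beta,x+\beta])\le1-\beta$ for all $y$. Also, the laws of the initial tasks are mixtures of the laws $G_y$.
\end{enumerate}
\end{definition}

Every bounded non-deterministic $G$ satisfies the condition on $G$ in (b). Indeed, let $x$ be the maximum of the support and choose $\beta$ with $G((\beta,x-\beta))\ge\beta$. Then $G_y((0,x-\beta))$ is at least $\beta$ if $y\le\beta$, and is one otherwise. Thus the only laws excluded are the deterministic ones and some unbounded laws without an absolutely continuous part.

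For general initial states we assume that
\begin{equation}\label{eq:K}
k_n/\log n\to\infty\qquad\text{and}\qquad k_n/n\to0 .
\end{equation}

\begin{theorem}\label{thm:varying}
Suppose that the service times are admissible and \eqref{eq:K} holds. For each $\gamma>0$ there exist $\varepsilon,\sigma,C>0$, depending only on $G,\psi,\Lambda,\gamma,m$ and $\Delta$, with the following property. If
\begin{equation}\label{eq:H}
\lambda\ge\gamma,\qquad \ell+\gamma\le u\le h-\gamma\qquad\text{and}\qquad\dot u\ge-\varepsilon\qquad\text{on }[a,b],
\end{equation}
then, w.h.p., for all $t\in[a+\sigma,b]$ we have \eqref{eq:S} and
\begin{equation}\label{eq:tail}
\frac{V(t)}{n}\le\psi(t)+\Lambda\int_{t-a}^\infty\bG(y)\,dy+o(1).
\end{equation}
\end{theorem}

If the load is eventually a constant in $(\ell,h)$, then \eqref{eq:H} holds for all large $a$, whatever happened before. The first condition in \eqref{eq:K} is therefore necessary by Theorem \ref{thm:constant}. The next result shows that the second one is necessary as well, and that the bound on $\dot u$ cannot be dropped.

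\begin{proposition}\label{prop:counter}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ and $m$ be arbitrary, and suppose that $k_n/n$ is bounded away from zero along a subsequence. There are a constant load in $(\ell,h)$ and an initial state such that, for each $b$, we have $\ell_n\equiv h$ on $[0,b]$ w.h.p.\ along the subsequence.
\item[(b)] Let $m=\Delta=1$ and assume \eqref{eq:K}. There are a Coxian law and a load with $1<\inf\rho\le\sup\rho<2$ such that, starting from scratch, $\prob(\ell_n\equiv1\text{ on }[3j-1,3j+2])\to0$ for every integer $j\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Exponential and Coxian service times}

As in \cite{GBL}, a Coxian task starts in phase $1$, completes phase $i$ at rate $\mu_i$, and then enters phase $i+1$ with probability $p_i$ or leaves. Here $p_i\in(0,1)$, except that $p_i=0$ for the last phase. We say that a law has \emph{hazard rate at least $\eta$} if it is the law of the minimum of an exponential variable of rate $\eta$ and an independent variable in $(0,\infty]$. Coxian laws have this property with $\eta=\min_i(1-p_i)\mu_i$.

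\begin{theorem}\label{thm:hazard}
Assume \eqref{eq:K}, and that $G$ and the laws of the initial tasks have hazard rate at least $\eta>0$. Let $a<t_0<t_1<b$ and $\gamma>0$ be such that $u\le h-\gamma$ on $[t_0,b]$ and
\[
\lambda\ge\gamma\quad\text{and}\quad\dot u+\eta(u-\ell)\ge\gamma\quad\text{on }[a,b],\qquad\int_a^{t_0}\lambda(r)\bG(t_0-r)\,dr>\ell .
\]
There exists $C$, independent of $b$, such that, w.h.p., for all $t\in[t_1,b]$ we have \eqref{eq:S} and
\[
\frac{V(t)}{n}\le\min\left\{u(t_1)\e^{-\eta(t-t_1)},\,C\e^{-(h+1)\eta(t-t_1)}\right\}+o(1).
\]
\end{theorem}

\begin{corollary}\label{cor:exp}
Assume \eqref{eq:K}, that all service times are exponential, and that $\ell<\rho_{\min}\le\rho\le\rho_{\max}<h$ on $[a,b]$. Let $\bar u:=\max\{h,\limsup_nu(a)\}$ and
\[
\sigma_1:=\frac1\mu\log\frac{\rho_{\min}}{\rho_{\min}-\ell},\qquad\sigma_2:=\frac1\mu\log\frac{\bar u-\rho_{\max}}{h-\rho_{\max}} .
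\]
Then the conclusions of Theorem \ref{thm:hazard} hold with $\eta=\mu$ whenever $a+\max\{\sigma_1,\sigma_2\}<t_1<b$.
\end{corollary}

This contains \cite[Theorem 2]{GBL}, where the settling time is $\sigma_1+\sigma_2$ and the tail mass decays at rate $\mu$. Our rate $(h+1)\mu$ comes with a constant that depends on $B$. No policy can improve this rate, because a pool with more than $h$ tasks retains $h+1$ of them for a time $t$ with probability at least $\e^{-(h+1)\mu t}$.

Now fix $m\ge1$ and a constant load $\rho\in(\ell,h)$. Let $\pi$ be the law on $\{\ell,\dots,h\}$ with $\pi_j$ proportional to $\zeta^j/j!$, where $\zeta>0$ is the unique value for which the mean is $\rho$. Define
\[
\kappa:=\left(\log\frac{\rho}{\ell\pi_\ell}\right)^{-1}.
\]
This constant depends only on $\rho$ and $\Delta$. If $\Delta=1$, then $\pi_\ell=h-\rho$.

\begin{theorem}\label{thm:sharp}
Suppose that service times are Coxian, with the initial tasks in arbitrary phases, and that $1<k_n=o(n)$. For each $\theta>0$ there exists $\sigma$ such that, for all $\sigma\le s<t$,
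\[
\prob\left(\left|\frac{\max_{[s,t]}W}{\log n}-\kappa\right|\le\theta\right)\to1,\qquad
\prob\left(\ell_n\equiv\ell\text{ on }[s,t]\right)\to
\begin{cases}1&\text{if }k_n\ge(\kappa+\theta)\log n,\\0&\text{if }k_n\le(\kappa-\theta)\log n.\end{cases}
\]
\end{theorem}

We do not know whether Theorem \ref{thm:varying} holds without admissibility, or whether Theorem \ref{thm:sharp} extends to all laws with a density.

\subsection{Outline of the proofs}

While the deficit is positive, every arrival reduces it. A departure increases it unless the pool has more than $\ell$ tasks. When $N$ changes slowly, the deficit thus stays of order $\log n$ if departures from such pools occur at a rate of order $n$ in \emph{every} window of length of order $n^{-1}\log n$.

A lower bound for the hazard rate gives this directly. Without it, we use the randomness of the dispatching rule. We first find enough pools that are due to have a departure in the window, but not shortly before it. We then show that a positive fraction of them are filled above $\ell$ just in time, by tasks that arrive when the deficit is zero.

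\section{Sample path properties}
\label{sec:paths}

Let $A(I)$ and $D(I)$ count the arrivals and departures in an interval $I$. Let $F(s,t)$ count the tasks that arrive in $(s,t]$ and are present at time $t$. A \emph{surplus arrival} is one sent to a pool with at least $\ell$ tasks, and a \emph{surplus departure} is one from a pool with more than $\ell$ tasks. These are counted by $A^+$ and $D^+$. Almost surely no two events are simultaneous, and $A^+$ and $D^+$ count the upward and downward jumps of $Y$. Hence,
\begin{equation}\label{eq:identity}
W(t)-W(s)=N(s)-N(t)+A^+(s,t]-D^+(s,t].
\end{equation}
Also, a pool never holds more than $\ell$ tasks that were not surplus arrivals, so
\begin{equation}\label{eq:fresh}
F(s,t)\le n\ell+A^+(s,t].
\end{equation}

\subsection{Set of nice sample paths}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:conc}
There is an absolute constant $C$ such that, for each $b$, the following event $\Omega_n$ holds w.h.p. For all $0\le s\le t\le b$ and all $Z\in\{A(s,t],D(s,t],F(s,t),N(t)\}$,
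\[
|Z-\E Z|\le C\left(\sqrt{\E Z\log n}+\log n\right).
\]
\end{lemma}

On $\Omega_n$ these errors are uniformly $o(n)$. Further, for each $\theta>0$ there is $C_\theta$, depending only on $\theta$ and $\Lambda$, such that
\begin{equation}\label{eq:N}
N(s)-N(t)\le n[u(s)-u(t)]+\theta n(t-s)+C_\theta\log n\qquad\text{for all }0\le s\le t\le b.
\end{equation}

\begin{lemma}\label{lem:adapted}
Let $\xi_1,\xi_2,\dots$ be indicators adapted to a filtration $(\mathcal F_j)$. Suppose that $M:=\sum_j\xi_j$ and $\tilde M:=\sum_j\E[\xi_j\mid\mathcal F_{j-1}]$ are almost surely finite. For all $x>0$,
\[
\prob(\tilde M\ge x,\ M\le x/4)\le\e^{-x/3}\qquad\text{and}\qquad\prob(M\ge x,\ \tilde M\le x/4)\le\e^{-x/2}.
\]
\end{lemma}

\subsection{Evolution of the threshold}

The state is \emph{proper} if some pool has fewer than $h_n$ tasks, and \emph{regular} if in addition $\ell_n\le\ell$. The dispatching rule has the following properties in a regular state.
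\begin{itemize}
\item Tasks are only sent to pools with fewer than $h$ tasks. So a pool never holds more than $h$ tasks that arrived in a regular state.
\item An arrival is a surplus arrival if and only if it sees $W=0$.
\item If $W=0$, then $\ell_n=\ell$ and the choice is uniform among the pools with fewer than $h$ tasks.
\end{itemize}

\begin{lemma}\label{lem:regular}
Suppose that $k_n>1$ and let $B^*:=2B+\lceil\Lambda/\mu\rceil+1+\Delta$. The following statements hold on $\Omega_n$ for all large $n$.
\begin{enumerate}
\item[(a)] The state is proper from the $B$-th arrival on. The threshold and all $X_i$ are at most $B^*$ on $[0,b]$.
\item[(b)] If the initial state is regular and $u\le h-\gamma$ on $[0,b]$, then the state is regular on $[0,b]$.
\item[(c)] If $k_n=o(n)$ and $u\le h-\gamma$ on $[a,b]$, then the state is regular from the $2B^*$-th arrival after $a$ until $b$, and \eqref{eq:tail} holds on $[a,b]$.
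\end{enumerate}
\end{lemma}

\begin{proof}
Departures preserve properness, and so do arrivals that raise the threshold. An arrival that lowers it sees at least two pools below the old $\ell_n$, which is the new $h_n$. Any other arrival sees a pool below $\ell_n$ or two pools below $h_n$. In all cases a proper state remains proper.

While the state is not proper, each arrival raises the threshold. After $B$ such arrivals $h_n>B$ and some pool has received no task, so the state is proper. Up to that time no pool exceeds $2B$ tasks, and afterwards tasks only join pools below $h_n$. Raising the threshold to $j$ requires $N\ge(n-1)j$, whereas $N\le n(B+\Lambda/\mu)+o(n)$. This proves (a).

When $u\le h-\gamma$, at least $n-N/h\ge\gamma n/(2h)$ pools have fewer than $h$ tasks. So the threshold cannot increase beyond $\ell$, which gives (b). If $k_n=o(n)$, then a threshold above $\ell$ is also lowered at each arrival, which gives the first claim in (c). A pool that receives a task from then on never again exceeds $h$ tasks. Hence $V(t)\le N(t)-F(a,t)+2B^*$, and \eqref{eq:tail} follows.
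\end{proof}

\begin{lemma}\label{lem:excursion}
Suppose that the state is regular on $[s_0,b]$ and $W(s_0)=0$. For each $t\in[s_0,b]$ there exists $s\in[s_0,t]$ such that
\[
W(t)=N(s)-N(t)-D^+(s,t].
\]
If in addition $W<k_n$ on $[s_0,b]$, then $\ell_n\equiv\ell$ on $[s_0,b]$.
\end{lemma}

\begin{proof}
If $W(t)=0$, take $s=t$. Otherwise take $s$ just before the departure that started the current excursion of $W$. Then $W(s)=0$ and $A^+(s,t]=0$, so \eqref{eq:identity} applies. For the second claim, note that $\ell_n(s_0)=\ell$ and that lowering this threshold requires $W\ge k_n$.
\end{proof}

\section{General service times}
\label{sec:general}

\subsection{From surplus arrivals to surplus departures}

Consider adjacent intervals $J=(s,t]$ and $I=(t,t']$. A pool is \emph{ready} if at time $s$ it holds a task that departs in $I$, and fewer than $\Delta$ tasks that depart in $J$. Let $Q(J,I)$ be the number of ready pools. For $c>0$ define
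\[
\varphi(c):=2^{-h}\,\prob\left(\mathrm{Poisson}(c/2)\ge\Delta\right)\in(0,c).
\]

\begin{lemma}\label{lem:topup}
If $\bG(t-s)\ge1/2$, then for all $c,x>0$,
\[
\prob\left(\text{regular on }[s,t],\ A^+(J)\ge cn,\ Q(J,I)\ge x,\ D^+(I)<\tfrac12\varphi(c)x\right)\le\e^{-\varphi(c)x/8}+\e^{-cn/6}.
\]
\end{lemma}

\begin{proof}
Condition on the history up to time $s$ and on the departure times of the tasks then present. This determines the ready pools. Without changing its law, we generate the future as follows. The $j$-th task sent to pool $i$ after time $s$ has service time $S_{ij}$, where the $S_{ij}$ are independent with law $G$. We also take independent uniform labels $U_1,U_2,\dots\in\{1,\dots,n\}$. An arrival that sees a regular state with $W=0$ reads unused labels in order until it finds a pool with fewer than $h$ tasks, and joins that pool. The other arrivals use separate randomness.

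Let $M$ be an independent Poisson variable of mean $cn/2$. Call a ready pool $i$ \emph{lucky} if $S_{i1},\dots,S_{ih}>t-s$ and $i$ occurs at least $\Delta$ times among $U_1,\dots,U_M$. The ready pools are lucky independently, each with probability at least $\varphi(c)$. Suppose that $Q(J,I)\ge x$. By Chernoff bounds, outside an event of probability $\e^{-\varphi(c)x/8}+\e^{-cn/6}$, there are at least $\varphi(c)x/2$ lucky pools and $M\le cn$.

Suppose also that the state is regular on $[s,t]$ and $A^+(J)\ge cn$. Then $U_1,\dots,U_M$ are all read during $J$. A lucky pool receives at most $h$ tasks in $J$ and none of them leaves in $J$. So it has at most $\Delta-1$ departures in $J$. If it is passed over when its label is read, then it has at least $\ell+\Delta$ tasks at that moment. Otherwise it receives at least $\Delta$ tasks, starting from a moment when it has at least $\ell$. Either way it has more than $\ell$ tasks at time $t$. Its next departure is thus a surplus departure, and this occurs in $I$ because the pool is ready.
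\end{proof}

\subsection{Ready pools and surplus arrivals}
\label{sub:core}

In this subsection we assume that the service times are admissible, that \eqref{eq:H} holds, and that the state is regular on $[a,b]$ w.h.p. We denote by $\calR_n$ the intersection of this event with $\Omega_n$. Constants depend only on the quantities listed in Theorem \ref{thm:varying}. We will choose $\varepsilon$ last.

\begin{lemma}\label{lem:ready}
There exist $L_0,c_*>0$ and $\delta\in(0,1]$ such that $G((0,\delta])\le1/4$ and the following holds for all large $n$. If $t\in[a+L_0,b]$, $0<w\le\delta$, $J=(t-\delta,t]$ and $I=(t,t+w]$, then
\[
\prob\left(\calR_n,\ Q(J,I)<c_*nw\right)\le2\e^{-c_*nw}.
\]
\end{lemma}

\begin{proof}
\emph{Case (a) of Definition \ref{def:admissible}.} There are $g>0$, $0<x_0<x_1$ with $\bG(x_1)>0$, and a set $E\subset[x_0,x_1]$ of Lebesgue measure $|E|>0$, such that $G$ dominates $g$ times the Lebesgue measure on $E$. Let $L_0:=x_1+1$ and $\delta<x_0/2$. The function $y\mapsto|E\cap(y,y+w]|/w$ takes values in $[0,1]$, vanishes outside $[x_0/2,x_1]$ and has integral $|E|$. So it is at least $|E|/(2x_1)$ on a set $E'\subset[x_0/2,x_1]$ with $|E'|\ge|E|/2$.

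Call a task a \emph{candidate} if it arrives at a time in $t-E'$ and is present at time $t$. Candidates arrive after $a$ and before $J$. Their number is Poisson with mean at least $4hcn$, where $c:=\gamma\bG(x_1)|E|/(8h)$. Except with probability $\e^{-hcn/2}$, there are at least $2hcn$ of them, and on $\calR_n$ they occupy at least $2cn$ pools. Take $\delta<c/\Lambda$. Then at least $cn$ of these pools have no departure in $J$.

Now condition on the arrivals, assignments and departures up to time $t$. These determine the candidates and the pools without departures in $J$. The remaining service times are conditionally independent, and a candidate of age $y$ departs in $I$ with probability
\[
\frac{G((y,y+w])}{\bG(y)}\ge\frac{g|E|w}{2x_1}.
\]
So each of the above $cn$ pools is ready with at least this probability, independently. A Chernoff bound completes this case.

\emph{Case (b) of Definition \ref{def:admissible}.} Let $L_0:=2x$. Taking $y=0$ in the definition shows that $G$ is not deterministic, so its support contains points $0<y_1<y_2$. Take $\delta<\min\{\beta,y_1,y_2-y_1\}/4$. Call a task \emph{safe} if its service time exceeds $\delta$ and it does not depart in $J$. For any arrival time $r$, the interval $J-r$ misses one of the intervals $[y_i-\delta,y_i+\delta]$. Hence a task is safe with probability at least
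\[
\beta':=\min_{i=1,2}G([y_i-\delta,y_i+\delta])>0,
\]
whatever its arrival time. On $\calR_n$ a pool receives at most $h$ safe tasks in an interval of length $\delta$. So it receives fewer than $H:=h\lceil L_0/\delta\rceil+1$ safe tasks during $(t-L_0,t]$.

Call a task \emph{tagged} if it arrives in $T:=(t-x-\beta/2,t-x+\beta/2]$ and departs in $I$. The interval $T$ lies after $t-L_0$ and before $J$. The number of tagged tasks is Poisson with mean at least $\gamma nw\,G((x-\beta/4,x+\beta/4))$, which is a positive multiple of $nw$.

We reveal the arrivals, assignments and departures in chronological order, and at each arrival we also reveal whether the task is tagged. When a pool receives its first tagged task we \emph{open} it. This means that we reveal the departure times of all its tasks, and we toss $H$ independent coins with heads probability $\beta'$, one for each of the next $H$ tasks sent to the pool. The service times of these tasks are later generated so that each has law $G$ and heads forces the task to be safe. An opening is a \emph{success} if no task then in the pool departs in $J$ and all the coins show heads. On $\calR_n$, all the tasks that such a pool receives afterwards up to time $t$ are safe, so the pool is ready.

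Consider an opening at time $r\in T$ in a regular state. The pool holds at most $h-1$ other tasks. Given what was revealed before, their remaining service times are independent. Each has a law that is a mixture of the $G_y$, conditioned on not departing in $I$ if the task arrived in $T$. Since $(J\cup I)-r\subset[x-\beta,x+\beta]$, each task departs outside $J\cup I$ with probability at least $\beta$; the conditioning can only increase this probability. So the opening is a success with conditional probability at least $\beta^h(\beta')^H$.

On $\calR_n$ a pool receives at most $h$ tagged tasks, so the number of openings is at least $1/h$ times the number of tagged tasks. A Chernoff bound for the latter number and Lemma \ref{lem:adapted} complete the proof.
\end{proof}

Fix $L\ge\max\{L_0,1\}$ such that $\bG(L)\le1/4$ and $\psi(L)+\Lambda\int_L^\infty\bG\le\gamma/4$. If $t\in[a+L,b]$, then $\E F(t-L,t)\ge n(\ell+3\gamma/4)$. By \eqref{eq:fresh}, on $\calR_n$ we have
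\begin{equation}\label{eq:long}
A^+(t-L,t]\ge\gamma n/2,\qquad\text{so $W$ has a zero in }[t-L,t].
\end{equation}
Lemma \ref{lem:excursion} then gives $W\le\varepsilon Ln+o(n)$ on $[a+L,b]$. By \eqref{eq:identity}, for all large $n$,
\begin{equation}\label{eq:transfer}
A^+(I)\ge D^+(I)-3\varepsilon Ln\qquad\text{for all intervals }I\subset[a+L,b]\text{ of length at most one.}
\end{equation}
Next we combine \eqref{eq:transfer} and Lemma \ref{lem:topup} to pass from intervals of length $L$ to intervals of length $\delta$.

\begin{lemma}\label{lem:spread}
There exists $c^*>0$ such that the following holds if $\varepsilon$ is small enough. W.h.p., $A^+(r,r+\delta]\ge c^*n$ for all $r\in[a+2L,b-\delta]$.
\end{lemma}

\begin{proof}
Let $R:=\lceil2h(\Lambda+2)/\gamma\rceil$ and $d:=\delta/(R+1)$. Divide $(a+L,\infty)$ into cells of length $d$. Let $J=(s,s+d]$ be a cell with $s+\delta\le b$, and let $I:=(s+d,s+\delta]$ be the union of the next $R$ cells.

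The tasks that have a service time in $(\delta,L]$ and depart in $I$ arrive during $(a,s]$. Their number is Poisson with mean at least $\gamma nRd/2$. On $\calR_n$ each pool holds at most $h$ of them. Discarding the pools with a departure in $J$, we obtain w.h.p.
\[
Q(J,I)\ge\frac{\gamma nRd}{2h}-\Lambda nd-o(n)\ge nd .
\]

Let $H:=\lceil L/d\rceil+1$, $c_0:=\gamma/(2H)$ and $c_{j+1}:=\varphi(c_j)d/(4R)<c_j$. Suppose that $3\varepsilon L\le c_H$. If $j<H$ and $A^+(J)\ge c_jn$, then Lemma \ref{lem:topup} and \eqref{eq:transfer} give
\[
A^+(I)\ge\varphi(c_j)nd/2-3\varepsilon Ln\ge Rc_{j+1}n .
\]
So some cell of $I$ contains at least $c_{j+1}n$ surplus arrivals. W.h.p.\ this implication holds for all the finitely many pairs $(J,j)$.

Now fix $r$. At most $H$ cells meet $(r-L,r]$, so one of them contains at least $c_0n$ surplus arrivals by \eqref{eq:long}. Starting there, apply the implication for as long as the left endpoint of the current cell is smaller than $r$. After at most $H$ steps we reach a cell contained in $(r,r+\delta]$. The claim follows with $c^*:=c_H$.
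\end{proof}

\begin{proposition}\label{prop:core}
There exists $C$ such that, if $\varepsilon$ is small enough, then $W\le C\log n$ on $[a+4L,b]$ w.h.p. If also $k_n>C\log n$, then $\ell_n\equiv\ell$ on $[a+5L,b]$ w.h.p.
\end{proposition}

\begin{proof}
Let $c:=\varphi(c^*)c_*/2$, and divide $(a+3L,b]$ into windows of length $w:=Kn^{-1}\log n$, ignoring the remainder. There are $O(n)$ windows. If the constant $K$ is large, then Lemmas \ref{lem:topup}, \ref{lem:ready} and \ref{lem:spread} show that w.h.p.\ every window contains at least $cnw$ surplus departures. Hence,
\[
D^+(s,t]\ge cn(t-s)-2cK\log n\qquad\text{for all }a+3L\le s\le t\le b.
\]
Take $\varepsilon\le c/2$ and $t\in[a+4L,b]$. By \eqref{eq:long}, Lemma \ref{lem:excursion} and \eqref{eq:N} with $\theta=c/2$, there is $s\in[t-L,t]$ such that
\[
W(t)=N(s)-N(t)-D^+(s,t]\le(C_{c/2}+2cK)\log n .
\]
The second claim follows from Lemma \ref{lem:excursion}, since $W$ has a zero in $[a+4L,a+5L]$.
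\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varying}]
By Lemma \ref{lem:regular}(c) and $\lambda\ge\gamma$, w.h.p.\ the state is regular on $[a+1,b]$ and \eqref{eq:tail} holds. Apply Proposition \ref{prop:core} on this interval and let $\sigma:=5L+1$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{thm:constant}}

Assume (i). By Lemma \ref{lem:regular}(b), w.h.p.\ the state is regular on $[0,b]$, and so $V\equiv0$. This settles the case $m=0$. For $m\ge1$ we distinguish three cases, noting that $\dot u=\lambda\bG$.

\medskip
\emph{Unbounded support.} Choose $\sigma$ with $u(\sigma)>\ell$. By \eqref{eq:fresh}, w.h.p.\ $W$ has a zero before $\sigma$. From then until $b$ we have $W\le C_\theta\log n$, by Lemma \ref{lem:excursion} and \eqref{eq:N} with $\theta=\lambda\bG(b)>0$. The same lemma now gives \eqref{eq:S}.

\medskip
\emph{Bounded support, not deterministic.} The service times are admissible and $u$ is eventually equal to $\rho$. So Proposition \ref{prop:core} applies.

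\medskip
\emph{Deterministic service times.} We may assume that they equal one, so $u(t)=\rho\min\{t,1\}$. Fix $\sigma\in(\ell/\rho,1)$. By \eqref{eq:fresh}, w.h.p.\ $W$ has a zero before $\sigma$. Let $\gamma:=(h-\rho)/(2h)$, so that at least $\gamma n$ pools have fewer than $h$ tasks at all times on $\Omega_n$. Fix $\delta\le\min\{1-\sigma,\gamma/(6\rho)\}$ such that $1/\delta$ is an integer.

Say that a counting process $Z$ is \emph{steady} on an interval if there are $c,C>0$ such that, w.h.p., $Z(s,t]\ge cn(t-s)-C\log n$ for all its subintervals. We prove by induction on $T\in\{1,1+\delta,1+2\delta,\dots\}$ that $D^+$ is steady on $[1,T]$. This is trivial for $T=1$. If it holds for $T$, then \eqref{eq:N} gives, w.h.p.,
\[
D^+(s,t]+N(t)-N(s)\ge cn(t-s)-C\log n\qquad\text{for all }0\le s\le t\le T.
\]
So \eqref{eq:S} holds on $[\sigma,T]$ by Lemma \ref{lem:excursion}, and it suffices to complete the induction. Moreover, $A^+$ is steady on $[\sigma,T]$ by \eqref{eq:identity}.

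Let $I=(t,t+w]\subset[T,T+\delta]$, where $w=Kn^{-1}\log n$ and $K$ is large, and let $J=(t-2\delta,t]$. Below $c$ does not depend on $K$. Since $J$ contains $(T-\delta,T]$, we have $A^+(J)\ge cn$. By Lemma \ref{lem:topup} and a union bound over windows, it is enough to show that $Q(J,I)\ge cnw$ on the above high probability events, except with probability $\e^{-cnw}$. The ready pools are those that receive a task in $I-1$ and fewer than $\Delta$ tasks in $J-1$. On $\Omega_n$ the number of arrivals in $(J\cup I)-1$ is at most $3\rho\delta n\le\gamma n/2\le n/4$.

Suppose first that $I-1\subset[1,T]$. This interval contains at least $cnw$ surplus arrivals, and each chooses uniformly among at least $\gamma n$ pools. With conditional probability at least $1/2$, it chooses a pool that has received no task since the start of $J-1$. Such choices give distinct ready pools, so Lemma \ref{lem:adapted} applies.

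Otherwise $I-1\subset[0,1]$. No task leaves before time one, and the pools are filled in rounds of $\Delta n$ arrivals. In round $j$ each task goes to a uniformly chosen pool with fewer than $j\Delta$ tasks. Indeed, the threshold moves from $(j-1)\Delta$ to $j\Delta$ when only one such pool is left, and it does not go back because $k_n>1$. The sequences of pools chosen in the different rounds are independent of each other and of the arrival times. Their laws are invariant under permutations of the pools.

On $\Omega_n$ the interval $I-1$ contains at least $\rho nw/2$ arrivals, from at most two rounds. Consider a round that contributes at least half of them. These arrivals reach a set $P$ of at least $\rho nw/(4\Delta)$ pools. A pool of $P$ receives fewer than $\Delta$ tasks of the same round in $J-1$. So it is ready unless it received a task of an earlier round in $J-1$, and at most $n/4$ pools did. Given the arrival times, the earlier rounds and $|P|$, the set $P$ is uniformly distributed. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, at least half of its pools are ready, except with probability $\e^{-|P|/8}$. This completes the induction. \qed

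\section{Necessity of the assumptions}
\label{sec:necessity}

We first show that surplus arrivals are rare when $Y$ is small.

\begin{lemma}\label{lem:few}
Let $J$ be an interval of length $\delta$, where $\bG(\delta)\ge1/2$ and $\Lambda\delta\le1/8$, and let $0<\theta\le1/4$. W.h.p., if $\ell_n\equiv\ell$ and $Y\le\theta n$ on $J$, then $A^+(J)\le16\theta n$.
\end{lemma}

\begin{proof}
Reveal each service time when the task arrives. Under the stated conditions, a surplus arrival in $J$ sees at least $3n/4$ pools with exactly $\ell$ tasks. On $\Omega_n$, at most $n/4$ pools hold a task that departs in $J$. So, with conditional probability at least $1/4$, the new task joins a pool with exactly $\ell$ tasks and none of these $\ell+1$ tasks departs in $J$. Each such success gives a different pool with more than $\ell$ tasks at the end of $J$. Hence there are at most $\theta n$ successes, and we apply Lemma \ref{lem:adapted} with $x=4\theta n$.
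\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:constant}]
Suppose that $k_n\le K\log n$ along a subsequence, with $K\ge1$. Fix $m\ge1$, let $\Lambda:=\mu h$, and fix $\delta\le1/2$ as in Lemma \ref{lem:few}. Let $\rho:=\ell+\theta/2$, where $\theta\le1/4$ is so small that
\[
\beta:=\frac{17\theta}{\lambda\delta}\le\frac1{50\ell K}.
\]
We show that $\prob(\ell_n\equiv\ell\text{ on }[s,s+1])\to0$ along the subsequence, for every $s$. We argue on this event and discard events of vanishing probability.

Each arrival in $(s,s+1]$ sees fewer than $k_n$ pools below $\ell$, and $W$ does not decrease between arrivals. So $W<\ell k_n$ on $J:=(s,s+\delta]$. Since $u\le\rho$, we get $Y=N-n\ell+W\le\theta n$ on $J$, and thus $A^+(J)\le16\theta n$.

Divide $J$ into equal windows, each with an expected number of arrivals $y\sim2\ell K\beta^{-1}\log n$. For a window $I=(t,t']$, let $O_i$ be the number of tasks that are in pool $i$ throughout $[t,t']$, and let $Z(I):=\sum_i(\ell-O_i)^+$. Then
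\begin{equation}\label{eq:Z}
W(t')\ge Z(I)-A(I).
\end{equation}
In particular, $Z(I)=O(\log n)$ for all windows. On the other hand, at most $Z(I)$ of the non-surplus arrivals in $I$ are still present at time $t'$. Only $o(n)$ arrivals in $J$ have a service time of at most the length of a window. Therefore,
\[
\sum_IZ(I)\ge A(J)-A^+(J)-o(n)\ge(1-\beta)\lambda\delta n .
\]
There are $\lambda\delta n/y$ windows, so at least $cn/\log n$ of them satisfy $Z(I)\ge(1-2\beta)y$.

If service times are revealed upon arrival, then $Z(I)$ is known at the start of $I$, while $A(I)$ is an independent Poisson variable of mean $y$. Stirling's formula and the bound $(1-x)\log(1-x)+x\le x^2$ give, for all large $n$,
\[
\prob\left(A(I)\le(1-3\beta)y\right)\ge\e^{-10\beta^2y}\ge n^{-1/2}.
\]
By Lemma \ref{lem:adapted}, some window has both $Z(I)\ge(1-2\beta)y$ and $A(I)\le(1-3\beta)y$. Then \eqref{eq:Z} gives $W(t')\ge\beta y>\ell k_n$, a contradiction.
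\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
(a) Suppose that $k_n\ge\theta n$ and let $\rho:=h-\theta/2$. Start with threshold $h$ and with $h$ tasks in each pool, whose remaining service times have density $\mu\bG$. This law is a mixture of the $G_y$, and
\[
u(t)=\rho+(h-\rho)\mu\int_t^\infty\bG(y)\,dy\in[\rho,h].
\]
Apply Lemmas \ref{lem:regular}(b) and \ref{lem:excursion} with $m+1$ in place of $m$. The corresponding deficit starts at zero and stays below $\theta n/2+o(n)<k_n$. So the threshold remains $h$.

(b) Let $\theta>0$ be small; the constants implied by $O(\cdot)$ below are absolute. Choose a Coxian service time $S$ with $\E S=1$ and $\E|S-1|\le\theta^2$. It can be obtained from an Erlang law with many phases by taking the $p_i$ close to one and rescaling. Let $\lambda=3/2$ on the intervals $[3j,3j+\theta]$, and $\lambda=1+\theta^2$ elsewhere.

Fix $j\ge1$ and move the origin of time to $3j$. Since $|u(t)-\int_{t-1}^t\lambda|\le\frac32\E|S-1|$, we have
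\[
\sup u\le1+\theta/2+O(\theta^2)\qquad\text{and}\qquad u(1)-u(1+\theta)=\theta/2+O(\theta^2).
\]
Suppose that $\ell_n\equiv1$ on $[-1,2]$; again we discard events of vanishing probability. By Lemma \ref{lem:regular}(b), no pool ever has more than two tasks. On $[-1,3/2]$ we have $W<k_n=o(n)$, and so $Y\le\theta n$. Now \eqref{eq:identity}, and Lemma \ref{lem:few} on thirty intervals of length $1/12$, give
\begin{equation}\label{eq:burst}
D^+(1,1+\theta]\ge\theta n/3\qquad\text{and}\qquad A^+(-1,3/2]\le480\theta n .
\end{equation}

Call a task \emph{marked} if it arrives by time $2\theta$ and is present at time $1$. The number of marked tasks is Poisson with mean at most $\frac32(2\theta+\theta^2)n$, so it is at most $4\theta n$. Reveal service times upon arrival. A surplus arrival in $(-1,3/2]$ chooses among at least $n/2$ pools, so it joins a marked task with conditional probability at most $8\theta$. By \eqref{eq:burst} and Lemma \ref{lem:adapted}, only $O(\theta^2n)$ of them do so.

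Each surplus departure in $(1,1+\theta]$ breaks up a pair of tasks, and different pairs were formed by different surplus arrivals. There are three possibilities.
\begin{itemize}
\item The pair was formed by time $-1$. Then the departing task is present throughout $[-1,1]$, and the mean number of such tasks is at most $\frac32n\int_2^\infty\bG\le\frac32\theta^2n$.
\item The departing task arrived after time $2\theta$. Then its service time is less than $1-\theta$, and the mean number of such tasks is at most $\frac32\theta n\,\prob(S<1-\theta)\le\frac32\theta^2n$.
\item Otherwise the older task of the pair is marked, and a surplus arrival in $(-1,3/2]$ joined it.
\end{itemize}
The first two counts are Poisson. Hence $D^+(1,1+\theta]=O(\theta^2n)$, which contradicts \eqref{eq:burst} if $\theta$ is small.
\end{proof}

\section{Exponential and Coxian service times}
\label{sec:coxian}

\subsection{Proofs of Theorem \ref{thm:hazard} and Corollary \ref{cor:exp}}

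\begin{proof}[Proof of Theorem \ref{thm:hazard}]
Each task carries an exponential clock of rate $\eta$ and leaves at the latest when the clock rings. The surplus departures caused by these clocks have an intensity between $\eta(N-n\ell)$ and $\eta N$. They form a time-changed Poisson process of unit rate, and the increments of the latter process obey the estimate of Lemma \ref{lem:conc}. Combining this with $N=nu+o(n)$, \eqref{eq:N} and $\dot u+\eta(u-\ell)\ge\gamma$, we obtain w.h.p.
\begin{equation}\label{eq:drift}
N(s)-N(t)-D^+(s,t]\le-\gamma n(t-s)/2+C\log n\qquad\text{for all }a\le s\le t\le b.
\end{equation}

We claim that $W=o(n)$ on $[t_0,b]$, and we may assume that $\ell\ge1$. An arrival that sees $W\ge\ell k_n$ sees at least $k_n$ pools below $\ell$, so it lowers any threshold that is at least $\ell$. By Lemma \ref{lem:regular}(a), in a run of consecutive arrivals of this kind, all but the first $2B^*$ see a regular state. So the run contains at most $2B^*$ surplus arrivals. However, $A^+(a,t_0]\ge cn$ by \eqref{eq:fresh}. Hence some arrival in $(a,t_0]$ sees $W<\ell k_n$. Given $t\in[t_0,b]$, let $s\le t$ be the time of the last such arrival. Then \eqref{eq:identity} and \eqref{eq:drift} give
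\[
W(t)\le\ell k_n+2B^*+C\log n=o(n).
\]

Let $t':=(t_0+t_1)/2$. By Lemma \ref{lem:regular}(c), the state is regular on $[t',b]$. If $W$ had no zero in $[t',t_1]$, then $A^+(t',t_1]=0$, and \eqref{eq:identity} and \eqref{eq:drift} would give $W(t_1)<0$. So there is a zero, and \eqref{eq:S} follows from Lemma \ref{lem:excursion} and \eqref{eq:drift}.

Finally, let $O_i(t)$ count the tasks in pool $i$ at time $t_1$ whose clock has not rung by time $t$. A pool with more than $h$ tasks at time $t$ has received none since $t_1$, so $V(t)\le\sum_i(O_i(t)-h)^+$. Given the state at $t_1$, the $O_i(t)$ are independent and binomial with parameters $X_i(t_1)\le B^*$ and $\e^{-\eta(t-t_1)}$. Since $(j-h)^+\le\min\{j,\binom j{h+1}\}$, the conditional mean of the sum is at most
\[
\min\left\{N(t_1)\e^{-\eta(t-t_1)},\ n\binom{B^*}{h+1}\e^{-(h+1)\eta(t-t_1)}\right\}.
\]
We conclude by Hoeffding's inequality on a grid of mesh $1/n$, as the sum is non-increasing in $t$.
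\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Here $\dot u+\mu(u-\ell)=\mu(\rho-\ell)\ge\mu(\rho_{\min}-\ell)$. Take $t_0$ strictly between $a+\max\{\sigma_1,\sigma_2\}$ and $t_1$. The integral in Theorem \ref{thm:hazard} is at least $\rho_{\min}(1-\e^{-\mu(t_0-a)})>\ell$. Also, $u(t)\le\rho_{\max}+(\bar u-\rho_{\max})\e^{-\mu(t-a)}+o(1)$, and this is at most $h-\gamma$ on $[t_0,b]$ for some $\gamma>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Coxian laws are admissible and \eqref{eq:H} holds for large $a$. By Lemma \ref{lem:regular}, \eqref{eq:long} and Proposition \ref{prop:core}, there exists $t_1$ such that the following holds on $[t_1,b]$ w.h.p., for each $b$. The state is regular, $W\le C\log n$, the bound \eqref{eq:tail} holds, and $W$ has a zero in every interval of length $L$. We first identify the rate at which the deficit increases.

\subsubsection{Dynamics of a single pool}

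The \emph{profile} $\nu$ of a pool lists its number of tasks in each phase. We write $|\nu|$ for the total and $e_i$ for the unit vectors. If $|\nu|<\ell$, then we complete the profile by adding $\ell-|\nu|$ fictitious tasks in phase $1$. Let $f_n$ be the empirical law of the completed profiles.

For $z\ge0$, let $\calL_z$ be the generator of the following chain on $\{\nu:\ell\le|\nu|\le B^*\}$. Tasks change phase and leave as usual. A task that leaves when $|\nu|=\ell$ is replaced at once by a task in phase $1$. Further tasks arrive at rate $z$ when $|\nu|<h$.

Non-surplus arrivals do not change completed profiles. So each pool with at least $\ell$ tasks has the transition rates of $\calL_{z_n}$, where
\[
z_n:=\frac{n\lambda\,\mathbf 1_{\{W=0\}}}{\#\{i:X_i<h\}}
\]
is bounded on $\Omega_n$ after $t_1$, uniformly in $b$. There are only $O(\log n)$ other pools, and the martingale part of $f_n$ has quadratic variation $O(1/n)$. By Doob's inequality,
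\begin{equation}\label{eq:fluid}
\sup_{t\in[t_1,b]}\left|f_n(t)-f_n(t_1)-\int_{t_1}^tf_n(r)\calL_{z_n(r)}\,dr\right|\to0\qquad\text{in probability.}
\end{equation}

Let $\calS:=\{\nu:\ell\le|\nu|\le h\}$ and $a_i:=p_1\cdots p_{i-1}/\mu_i$. Then $\sum_ia_i=1/\mu$ and $\sum_ia_i\mu_i(1-p_i)=1$. For $z>0$ define
\[
\Pi^z(\nu):=c_z\prod_i\frac{(za_i)^{\nu_i}}{\nu_i!},
\]
where $c_z$ makes the total mass on $\calS$ equal to one. This law is stationary for $\calL_z$ on $\calS$. Indeed, the flow out of $\nu$ by completions of phase $i$ is $za_i\mu_i\Pi^z(\nu-e_i)$. This is also the flow into $\nu$ by entrances to phase $i$, including replacements when $i=1$ and $|\nu|=\ell$. If $|\nu|<h$, then the flow out by arrivals and the flow in by departures both equal $z\Pi^z(\nu)$. The chain is irreducible on $\calS$, since $\Pi^z$ is positive and every state leads to $\ell e_1$.

Under $\Pi^z$ the probability that $|\nu|=j$ is proportional to $(z/\mu)^j/j!$. So the mean of $|\nu|$ is $\rho$ only for $z=\mu\zeta$, and we write $\Pi$ for this law. Under $\Pi$, the rate of departures from profiles with $|\nu|=\ell$ is
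\begin{equation}\label{eq:rate}
\sum_{|\nu|=\ell}\Pi(\nu)\sum_i\nu_i\mu_i(1-p_i)=\mu\zeta\,c_{\mu\zeta}\frac{\zeta^{\ell-1}}{(\ell-1)!}=\mu\ell\pi_\ell<\lambda .
\end{equation}

\begin{lemma}\label{lem:entropy}
For each $\theta>0$ and all large enough $T$, we have $\prob(\sup_{[T,T+1]}|f_n-\Pi|>\theta)\to0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $n_j,T_j\to\infty$ and sample paths with $|f_{n_j}(T_j)-\Pi|>\theta$, on which \eqref{eq:fluid}, \eqref{eq:tail}, $W/n=o(1)$ and $N/n=u+o(1)$ hold on $[t_1,2T_j]$ with errors below $1/j$. Shift time by $T_j$. By the Arzel\`a--Ascoli theorem, along a subsequence $f_{n_j}$ converges locally uniformly, and we may assume that $z_{n_j}$ converges weakly-$*$. Since $\calL_z$ is affine in $z$, the limit satisfies $\dot f=f\calL_{z(t)}$ on the whole real line. Each $f(t)$ is a law on $\calS$ under which $|\nu|$ has mean $\rho$, and $f(0)\ne\Pi$.

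Because the mean is constant, almost everywhere we have
\[
z\sum_{|\nu|<h}f(\nu)=\sum_{|\nu|>\ell}f(\nu)\sum_i\nu_i\mu_i(1-p_i).
\]
Both sums are bounded away from zero, since $\ell<\rho<h$. So $z$ is a continuous function of $f$ with values in a compact subset of $(0,\infty)$. By irreducibility, all coordinates of $f(t)$ are bounded away from zero, uniformly in $t$.

Let $\mathcal H:=\sum_\nu f(\nu)\log[f(\nu)/\Pi(\nu)]$. The function $\log(\Pi^z/\Pi)$ is affine in $|\nu|$, and $f$ has constant mass and mean. Therefore, with $g:=f/\Pi^z$,
\[
\dot{\mathcal H}=\sum_\nu\dot f(\nu)\log g(\nu)=\sum_{\nu\ne\nu'}f(\nu)\calL_z(\nu,\nu')\log\frac{g(\nu')}{g(\nu)}\le\sum_{\nu\ne\nu'}\Pi^z(\nu)\calL_z(\nu,\nu')\left[g(\nu')-g(\nu)\right]=0 .
\]
Equality requires $f=\Pi^z$, and then $f=\Pi$ because the mean is $\rho$. Now $\mathcal H(t)\ge\mathcal H(0)>0$ for $t\le0$. By compactness, $\dot{\mathcal H}$ is bounded above by a negative constant on $(-\infty,0]$. This is impossible, since $\mathcal H$ is bounded.
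\end{proof}

\subsubsection{Comparison with a birth-death process}

Consider a birth-death process started at zero, with birth rate $n\lambda'$ and death rate $n\lambda$, where $0<\lambda'<\lambda$. In a fixed interval it makes of the order of $n$ independent excursions. By the gambler's ruin formula, each reaches level $j$ with probability $(\lambda/\lambda'-1)/((\lambda/\lambda')^j-1)$. So its maximum over the interval, divided by $\log n$, converges in probability to $1/\log(\lambda/\lambda')$.

Choose $0<\lambda_-<\mu\ell\pi_\ell<\lambda_+<\lambda$ such that $1/\log(\lambda/\lambda_\pm)$ are within $\theta/2$ of $\kappa$. By Lemma \ref{lem:entropy} and \eqref{eq:rate}, there exists $\sigma\ge t_1+L$ such that the following holds on $[s-L,t]$ with probability tending to one, whenever $\sigma\le s<t$. The state is regular, the departure rate from pools with at most $\ell$ tasks is at most $n\lambda_+$, and the departure rate from pools with exactly $\ell$ tasks is at least $n\lambda_-$. The couplings below are valid until one of these properties fails.

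The deficit increases at rate at most $n\lambda_+$ and, when positive, decreases at rate $n\lambda$. From its first zero in $[s-L,s]$ on, it is dominated by the birth-death process with $\lambda'=\lambda_+$. So it stays below $(\kappa+\theta)\log n$ until time $t$. If $k_n\ge(\kappa+\theta)\log n$, then $\ell_n\equiv\ell$ on $[s,t]$ by Lemma \ref{lem:excursion}.

The number of pools with fewer than $\ell$ tasks increases at rate at least $n\lambda_-$ and decreases at rate at most $n\lambda$. From time $s$ on, it dominates the birth-death process with $\lambda'=\lambda_-$. So this number, and hence $W$, exceeds $(\kappa-\theta)\log n$ in the first half of $[s,t]$. The next arrival occurs before $t$ and sees at least as many such pools. If $k_n\le(\kappa-\theta)\log n$ and the threshold is $\ell$, then this arrival lowers it. \qed

\begin{appendices}
\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
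Each $Z$ is the sum of a Poisson variable and independent Bernoulli variables, the latter coming from the initial tasks. Bernstein's inequality gives
\[
\prob(|Z-\E Z|\ge x)\le2\exp\left(-\frac{x^2}{2(\E Z+x)}\right).
\]
A union bound proves the claim for the $O(n^2)$ pairs $(s,t)$ in a grid of mesh $1/n$. In particular, each cell of the grid contains $O(\log n)$ arrivals and departures. Moving $s$ and $t$ to the grid thus changes $Z$ by $O(\log n)$, and $\E Z$ by at most $4\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adapted}]
For each real $\theta$, the sequence
\[
\exp\sum_{j\le k}\left(\theta\xi_j-(\e^\theta-1)\E[\xi_j\mid\mathcal F_{j-1}]\right)
\]
is a supermartingale. Hence $\E\exp(\theta M-(\e^\theta-1)\tilde M)\le1$ by Fatou's lemma. The two bounds follow from Markov's inequality with $\theta=-1$ and $\theta=1$.
\end{proof}
\end{appendices}

\end{document}
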